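\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\Cl}{\operatorname{Cliff}(C)}
\newcommand{\Cln}{\operatorname{Cliff}_n(C)}
\newcommand{\Clth}{\operatorname{Cliff}_3(C)}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\ZZ}{\mathbb Z}
\title[Mercat's conjecture in small codimension]{Counter-examples to Mercat's conjecture\\ in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lange, Mercat and Newstead showed that $\Clth<\Cl$ for a general curve of genus $9$ or $11$. We prove that this inequality holds along a divisor in $\Mg$ for every odd $g\ge13$, and in codimension at most $7$ for every even $g\ge14$. In odd genus there is such a divisor for every rank $n\ge3$. For every $g\ge27$ there is a locus of codimension at most $81$ on which Mercat's conjecture fails in all ranks $n\ge3$ at once. In each case the general member is a Petri curve.
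\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A general curve $C$ of genus $9$ is a linear section of the Lagrangian Grassmannian $\LG(3,6)$ \cite{mu}, and it inherits a stable bundle of rank $3$ and degree $16$ with $6$ sections. Lange, Mercat and Newstead \cite{lmn} observed that this bundle violates Mercat's conjecture $\Cln=\Cl$. Their main theorem is a criterion for the conjecture to fail in rank $2$ or $3$, and they proved that $\Clth<\Cl$ for the general curve of genus $9$ or $11$.

In higher genus, Farkas and Ortega \cite{fo2} found counter-examples of rank $3$ on curves which generate the Picard group of a K3 surface. Higher ranks were treated in \cite{afo,fe}, and Feyzbakhsh and Li \cite{fl} computed $\Cln$ for such curves when $g\ge n^2$. However, curves on K3 surfaces depend on at most $g+19$ moduli, so these examples have codimension at least $2g-22$ in $\Mg$. More is known in rank $2$. Bakker and Farkas \cite{bf} proved that the conjecture holds for the general curve and fails along a divisor for every odd $g\ge11$. Direct sums of their bundles give strictly semistable counter-examples of every even rank, but none of odd rank.

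We show that the phenomenon of \cite{lmn} persists in higher genus on loci of bounded codimension. The main theorem (Theorem \ref{main}) produces, for $d$ in an explicit range, stable bundles of rank $n$ and degree $d$ with $2n$ sections on a family of curves of codimension at most
\begin{equation}\label{cnd}
c(n,d):=(n+1)\left(\frac{n(g+3)}2-d\right)-n
\end{equation}
in $\Mg$. In Section \ref{appl} we deduce the following statements, in each of which the general member of the family is a Petri curve.
\begin{itemize}
\item For every odd $g\ge11$ and every $n\ge3$, there is a divisor in $\Mg$ whose general member carries a stable bundle of rank $n$ violating the conjecture (Theorem \ref{divisor}).
\item For $g+9\le d<3\left[\frac{g+3}2\right]$, the inequalities $\Clth\le\frac d3-2<\Cl$ hold in codimension at most $6g+15-4d$. In particular the conjecture fails in rank $3$ in codimension at most $7$ for every even $g\ge14$ (Theorem \ref{rank3}).
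\item For every $g\ge27$, there is a locus of codimension at most $81$ on which $\Cln\le\Cl-1$ for all $n\ge3$ simultaneously (Theorem \ref{allranks}).
\end{itemize}
We do not decide the conjecture for the general curve of genus $g\ge12$. In fact the families of Theorem \ref{main} are never dense in $\Mg$ (Proposition \ref{notdense}).

The number \eqref{cnd} is the expected codimension of the locus of curves with a map of degree $d$ to $\LG(n,2n)$. To make use of it, we need a single such map which gives a stable bundle and is rigid up to the symplectic group. We find one on a K3 surface of Picard number $2$, and then deform the curve away from the surface. For $n=2$, curves in $\LG(2,4)$ were used in \cite{bf} and special K3 surfaces in \cite{fo,fo2,ln2}. Our wall-crossing arguments build on the methods of Bayer \cite{ba}, Feyzbakhsh \cite{fe} and Feyzbakhsh--Li \cite{fl}.

\section{Background and preliminaries}\label{back}
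We work over $\mathbb C$. For a bundle $E$ of rank $n$ and slope $\mu(E)$ on a smooth projective curve $C$ of genus $g\ge4$, put
$$\gamma(E):=\mu(E)-\frac{2h^0(E)}n+2.$$
Following \cite{ln}, $\Cln$ is the least value of $\gamma(E)$ over semistable $E$ of rank $n$ with $h^0(E)\ge2n$ and $\mu(E)\le g-1$. The conjecture of \cite{me}, in the form given in \cite{ln}, is the following.\\

\noindent{\bf Conjecture.} $\Cln=\Cl$ for all $n$.\\

We write $d_1:=\left[\frac{g+3}2\right]$ throughout. Petri curves form an open subset of $\Mg$, and they have gonality $d_1$ and Clifford index $d_1-2$. On a Petri curve, therefore, any semistable bundle of rank $n$ and degree $d<nd_1$ with $h^0\ge2n$ violates the conjecture. The stable bundles of rank $n$ and degree $d$ with $h^0\ge k$ form the Brill-Noether locus $B(n,d,k)$, whose expected dimension is
$$\beta(n,d,k):=n^2(g-1)+1-k(k-d+n(g-1)).$$

Now let $S$ be a K3 surface with an ample class $C$, where $C^2=2G$ and $G:=g-1$. We use the same letter for a smooth curve in this class. The Mukai vector of a sheaf $F$ is $v(F)=(r,c_1(F),\chi(F)-r)$, where $r$ is the rank. The Mukai pairing is
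$$\langle(r,D,s),(r',D',s')\rangle=D\cdot D'-rs'-r's,$$
so that $\chi(F,F')=-\langle v(F),v(F')\rangle$. For $v=(r,D,s)$, put $c=\frac{D\cdot C}{2G}$ and $\bar v=(r,c,s)\in\mathbb R^3$. We give $\mathbb R^3$ the quadratic form $2Gc^2-2rs$. Then
\begin{equation}\label{q}
\bar v^2=v^2+q(D),\qquad\mbox{where }\ q(D):=\frac{(D\cdot C)^2}{2G}-D^2.
\end{equation}
If $r\ne0$, we represent $v$ by the point $p(v)=(x,y):=\left(\frac cr,\frac sr\right)$ of the plane, and we write $p(F)=(x(F),y(F))$ for $p(v(F))$. Slope stability on $S$ is always taken with respect to $C$.

Call $(b,w)\in\mathbb Q\times\mathbb R$ {\em admissible} if $w>Gb^2$ and there is no Mukai vector with $v^2=-2$, $r>0$, $x=b$ and $y\ge w$. This property is preserved when $w$ increases. We shall use the following standard facts.

\begin{lem}\label{stab}
For admissible $(b,w)$, there is a stability condition $\sigma_{b,w}$ on $D^b(S)$ with central charge
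$$Z(v)=(wr-s)+i(c-br).$$
Its heart depends only on $b$. It contains all torsion sheaves and, for a slope-stable sheaf $F$, it contains $F$ if $x(F)>b$ and $F[1]$ if $x(F)\le b$. Moreover
\begin{itemize}
\item[(i)] the semistable objects of a given phase form an abelian category of finite length, whose simple objects are the stable ones, and these satisfy $v^2\ge-2$;
\item[(ii)] for a fixed object and fixed $b$, stability is an open condition on $w$ and semistability is a closed condition;
\item[(iii)] if $F$ is a slope-stable vector bundle, then whichever of $F$, $F[1]$ lies in the heart is stable for $w\gg0$.
\end{itemize}
\end{lem}
\begin{proof}
Up to a real linear transformation of $Z$, this is the stability condition of \cite[Sections 6, 7 and 11]{br} attached to $(b+i\alpha)C$, where $w=G(b^2+\alpha^2)$. For (i) and (ii), see \cite{br} or the account in \cite{ba}. For (iii), see \cite[Lemma 2.7 and Appendix B]{bms}.
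\end{proof}

\section{The main theorem}\label{mainsec}
In this section we assume that
\begin{equation}\label{hyp}
g\ge11,\qquad g\ne12,\qquad n\ge2,\qquad 2n\sqrt g\le d<nd_1.
\end{equation}
Let $S$ be a K3 surface with an ample class $C$ such that $C^2=2G$ and
\begin{equation}\label{gap}
q(D)>2\quad\mbox{for all }D\in\Pic S\setminus\ZZ C.
\end{equation}
We say that $H\in\Pic S$ is {\em of type $(n,d)$} if
\begin{itemize}
\item $H^2=2n^2-2$ and $H\cdot C=d$;
\item there is a homomorphism $a:\Pic S\to\ZZ$ with $a(H)=1$ and $a(C)=0$ such that $q(D)\ge q(H)$ whenever $a(D)\ne0$.
\end{itemize}
Fix such a class, and put $v_0=(n,H,n)$ and $x_0=\frac d{2nG}$. Then $v_0^2=-2$ and $p(v_0)=(x_0,1)$, and \eqref{hyp} gives
\begin{equation}\label{x0}
Gx_0^2>1,\qquad x_0<\frac{g+3}{4G}\le\frac7{20},\qquad x_0^2<\frac18.
\end{equation}
By a {\em root} we mean a Mukai vector $\delta=(r,cC,s)$ with $c\in\ZZ$ and $\delta^2=-2$, that is, $rs=Gc^2+1$. For a root we have $y=Gx^2+\frac1{r^2}$ and $\langle v,\delta\rangle=\langle\bar v,\bar\delta\rangle$ for all $v$. By \eqref{q} and \eqref{gap}, a Mukai vector with $v^2\ge-2$ is either a root or satisfies $\bar v^2\ge0$. In particular, only roots need be considered when checking admissibility.

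\begin{lem}\label{decomp}
Let $v=v_1+\dots+v_m$, $m\ge2$, be Mukai vectors with $v^2=-2$ and $v_i^2\ge-2$, where the first Chern class of $v$ is congruent to $\pm H$ modulo $C$. Suppose that the $\bar v_i$ lie in a plane $\Pi\subset\mathbb R^3$ of signature $(1,1)$. Suppose also that there is a linear form $\ell$ on $\Pi$ which is positive on every $\bar v_i$ and vanishes at no vector of positive square. Then some $v_i$ is a root with $\langle v,v_i\rangle<0$.
\end{lem}
\begin{proof}
The vectors of positive square in $\Pi$ form two opposite open cones, and $\ell$ is positive on one of them, say $P$. Since $\bar v^2=q(H)-2>0$, we have $\bar v\in P$. If $v_i$ is not a root, then $\bar v_i$ is a non-zero vector in the closure of $P$, so $\langle\bar v,\bar v_i\rangle>0$.

The homomorphism $a$ is non-zero on the first Chern class of some summand, say $v_1$. Then $\bar v_1^2\ge q(H)-2=\bar v^2$ by \eqref{q}. The reverse Cauchy-Schwarz inequality gives $\langle\bar v,\bar v_1\rangle\ge\bar v^2$, with equality only if $\bar v_1=\bar v$. Equality is excluded because $\ell(\bar v_1)<\ell(\bar v)$. Since $\sum_i\langle\bar v,\bar v_i\rangle=\bar v^2$, some term of this sum is negative, and the corresponding $v_i$ must be a root.
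\end{proof}

\begin{lem}\label{roots}
Let $\delta=(r,cC,s)$ be a root with $r>0$ and $\langle v_0,\delta\rangle<0$, and let $p(\delta)=(x,y)$.
\begin{itemize}
\item[(i)] If $0<x\le x_0$, then $y<1$.
\item[(ii)] If $x_0<x<\frac12$, then $y<1+G(x-x_0)$.
\end{itemize}
\end{lem}
\begin{proof}
In both cases $c\ge1$ and $r\ge3$, and the hypothesis says that
\begin{equation}\label{pair}
cd<n(r+s).
\end{equation}

(i) If $s=r$, then $r^2=Gc^2+1\le gc^2$, so \eqref{pair} gives $d<2n\sqrt g$, contrary to \eqref{hyp}. Next, $x\le x_0$ means that $\frac dn\ge\frac{2Gc}r$. So \eqref{pair} gives $2rs-2=2Gc^2<r(r+s)$, that is, $r(s-r)<2$. This excludes $s>r$.

(ii) Suppose that $y\ge1+G(x-x_0)$, or equivalently that $\frac dn\ge\frac{2(r+Gc-s)}r$. By \eqref{pair}, we have $2c(r+Gc-s)<r(r+s)$. On substituting $Gc^2=rs-1$, this becomes
$$(r-2c)(s-r)<2.$$
Both factors are positive, since $x<\frac12$ and $y>Gx_0^2>1$. Hence $r=2c+1$ and $s=2c+2$, and so $(G-4)c^2=6c+1$. This forces $c=1$ and $G=11$, whereas $g\ne12$.
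\end{proof}

\begin{lem}\label{exists}
There is a slope-stable vector bundle $Q$ on $S$ with $v(Q)=v_0$. It satisfies $H^1(Q^*\otimes Q)=0$.
\end{lem}
\begin{proof}
Every Mukai vector of positive rank with $v^2\ge-2$ is represented by a semistable sheaf (see \cite[Chapter 10, Theorem 2.7]{hu}). Let $Q$ be such a sheaf for $v_0$. If $Q$ is not slope-stable, it has a filtration with at least two factors, all torsion-free and slope-stable of the same slope. Apply Lemma \ref{decomp} to these factors, with $\Pi=\{c=x_0r\}$ and $\ell=r$. We obtain a root with $r>0$, $x=x_0$ and $\langle v_0,\delta\rangle<0$. It has $y>Gx_0^2>1$, contradicting Lemma \ref{roots}(i).

So $Q$ is slope-stable, and hence so is $Q^{**}$. If $Q^{**}/Q$ has length $l$, then $-2\le v(Q^{**})^2=-2-2nl$, so $Q$ is locally free. Finally $Q$ is simple and $\chi(Q,Q)=2$, which gives the vanishing.
\end{proof}

The next lemma reduces Bridgeland stability to a question about roots.

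\begin{lem}\label{crit}
Let $F$ be a twist of $Q$ or $Q^*$ by a multiple of $C$, and put $v=v(F)$. Let $(b,w)$ be admissible with $b\ne x(F)$. Suppose that
\begin{itemize}
\item[(a)] $\langle\bar v,(1,b,w)\rangle\le0$;
\item[(b)] for no root $\delta$ with $r>0$ and $\langle v,\delta\rangle<0$ does $p(\delta)$ lie on or vertically above the open segment joining $p(F)$ to $(b,w)$.
\end{itemize}
Then whichever of $F$, $F[1]$ lies in the heart is $\sigma_{b,w'}$-stable for all $w'\ge w$.
\end{lem}
\begin{proof}
If not, then by Lemma \ref{stab} the object is semistable but not stable for some $w'\ge w$. The kernel of $Z$ on $\mathbb R^3$ is spanned by $\kappa=(1,b,w')$. We have $\kappa^2<0$, and $\langle\bar v,\kappa\rangle\le0$ by (a). The classes of the stable factors project into the plane $\Pi$ spanned by $\bar v$ and $\kappa$, so Lemma \ref{decomp} applies with $\ell=\operatorname{Im}Z$. Changing signs if the object is $F[1]$, we find a root $\delta$ with
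$$\bar\delta=t\bar v+u\kappa,\qquad t>0,\qquad \langle v,\delta\rangle=t\bar v^2+u\langle\bar v,\kappa\rangle<0.$$
Since $\bar v^2>0$, it follows that $u>0$. So $\delta$ has positive rank and $p(\delta)$ lies on the open segment joining $p(F)$ to $(b,w')$. This contradicts (b).
\end{proof}

Dualising and tensoring by $\cO_S(C)$ are isometries which permute the roots. They act on the plane by
\begin{equation}\label{sym}
(x,y)\mapsto(-x,y),\qquad(x,y)\mapsto(x+1,y+2Gx+G).
\end{equation}
Applying either operation to both $F$ and $(b,w)$ therefore preserves the hypotheses of Lemma \ref{crit}. We now put
$$\varepsilon=\frac1{2G},\qquad w_1=1+G\left(\frac12-x_0\right),\qquad w_2=1+G\left(\frac12-2x_0^2\right).$$

\begin{lem}\label{three}
The points $(-\varepsilon,1)$, $(\frac12,w_1)$ and $(-\frac12,w_2)$ are admissible.
\begin{itemize}
\item[(i)] For $\sigma_{-\varepsilon,1}$, the objects $\cO_S$ and $Q^*[1]$ are stable and $Q$ is semistable. All three have phase $\frac12$.
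\item[(ii)] For $\sigma_{1/2,w_1}$, the objects $Q[1]$ and $Q^*(C)$ are stable of the same phase.
\item[(iii)] For $\sigma_{-1/2,w_2}$, the objects $Q$ and $Q(-C)[1]$ are stable of the same phase.
\end{itemize}
\end{lem}
\begin{proof}
For $F=Q$, condition (a) of Lemma \ref{crit} reads $bd\le n(1+w)$. It holds whenever $b\le\varepsilon$ and $w\ge1$, since $\varepsilon d=nx_0$.

(i) A root with $r>0$ and $0<|x|\le\varepsilon$ has $r\ge2G$, so $y\le\frac{G+1}{4G^2}<1$. Hence $(\pm\varepsilon,1)$ is admissible. The only root with $r>0$ and $x=0$ is $v(\cO_S)$, for which $y=1$. Together with Lemma \ref{roots}(i), this shows that $Q$ satisfies (b) at $(\varepsilon,1)$, and at $(-\varepsilon,w)$ for every $w>1$. The first statement gives the stability of $Q^*[1]$, by \eqref{sym} and because $\varepsilon<x_0$. The second gives the semistability of $Q$ on letting $w\to1$.

On the line $b=-\varepsilon$, the function $\operatorname{Im}Z$ takes values in $\varepsilon\ZZ$, and $\operatorname{Im}Z(\cO_S)=\varepsilon$. So $\cO_S$ is never strictly semistable on this line, and by Lemma \ref{stab} it is stable for all $w\ge1$. All three objects have $r=s$, so their phase for $w=1$ is $\frac12$.

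(ii) We have $w_1=1+\frac G2-\frac d{2n}$. Since $\frac dn<\frac{g+3}2$, we get both $w_1>\frac G4$ and condition (a) for $Q$. A root with $r>0$ and $x=\frac12$ satisfies $2cs=Gc^2+1$, so $c=1$, $g$ is even and $y=\frac g4$. For even $g$ we have $\frac dn<\frac{g+2}2$, so $w_1>\frac g4$. Thus the point is admissible. Condition (b) for $Q$ is Lemma \ref{roots}(ii), so $Q[1]$ is stable. Dualising and then twisting fixes the point $(\frac12,w_1)$, so $Q^*(C)$ is stable as well. Both objects have central charge $n(\frac12-x_0)(-G+i)$.

(iii) By \eqref{x0} we have $w_2>1+\frac G4$, so the point is admissible. The line joining it to $p(Q)$ is
$$y=1+G(1-2x_0)(x_0-x).$$
This line is strictly above the parabola $y=Gx^2+1$ at $x=-\frac12$ and at $x=0$, and hence in between. It is therefore strictly above every root with $-\frac12\le x\le0$. For $0<x<x_0$ the line has $y>1$, and Lemma \ref{roots}(i) applies. So (b) holds and $Q$ is stable.

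By the proof of (ii) and \eqref{sym}, the bundle $Q(-C)$ satisfies the hypotheses of Lemma \ref{crit} at $(-\frac12,w_1)$. Since $w_2\ge w_1$, the object $Q(-C)[1]$ is stable. The two central charges are $n(\frac12\pm x_0)(G(1-2x_0)+i)$.
\end{proof}

\begin{prop}\label{lagr}
The space $V=H^0(Q)$ has dimension $2n$, and there is an exact evaluation sequence
\begin{equation}\label{ev}
0\to Q^*\to V\otimes\cO_S\to Q\to0.
\end{equation}
The multiplication map $V\otimes V\to H^0(Q\otimes Q)$ is surjective, and its kernel is spanned by a symplectic form on $V^*$. In particular $Q$ is the pull-back of the tautological quotient bundle under a morphism $S\to\LG(n,2n)$.
\end{prop}
\begin{proof}
We have $\chi(Q)=2n$, and $H^2(Q)=0$ by slope stability. Choose a subspace $V\subset H^0(Q)$ of dimension $2n$. As in \cite{ba}, we work in the category of $\sigma_{-\varepsilon,1}$-semistable objects of phase $\frac12$. Since $\cO_S$ is a simple object of this category, the map $V\otimes\cO_S\to Q$ is injective there. Its cokernel $Q'$ has Mukai vector $v'=(-n,H,-n)$.

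We claim that $Q'$ is stable. A root which is the class of a stable factor has the form $\delta=(r,cC,r)$ with $c+\varepsilon r>0$. If $c=0$, then $r=1$ and $\langle v',\delta\rangle=2n$. If $c\ne0$, then $|r|\le|c|\sqrt g<2G|c|$. Hence $c>0$ and
$$\langle v',\delta\rangle=cd+2nr\ge c(d-2n\sqrt g)\ge0.$$
The claim now follows from Lemma \ref{decomp}, with $\Pi=\{r=s\}$ and $\ell=\operatorname{Im}Z$.

In particular $\Hom(\cO_S,Q')=0$, so $V=H^0(Q)$. The stable objects $Q'$ and $Q^*[1]$ have the same phase and the same Mukai vector, and $\chi(Q',Q^*[1])=2$. By Serre duality there is a non-zero morphism between them in one direction, so they are isomorphic. This gives \eqref{ev}.

Tensor \eqref{ev} by $Q$ and take cohomology. By Lemma \ref{exists}, the multiplication map is surjective with one-dimensional kernel, spanned by $\omega$, say. As a map $V^*\to V$, the tensor $\omega$ is obtained by taking sections in the dual of \eqref{ev}. It is non-degenerate because $H^0(Q^*)=0$. The kernel is preserved by interchanging the factors, so $\omega$ is symmetric or skew, and $Q^*\subset V^*\otimes\cO_S$ is a maximal isotropic subbundle.

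If $\omega$ were symmetric, $S$ would map to a component of the orthogonal Grassmannian $\operatorname{OG}(n,2n)$. There the Pl\"ucker line bundle is the square of the spinor line bundle, so $H$ would be divisible by $2$. This is impossible since $a(H)=1$.
\end{proof}

\begin{prop}\label{restr}
For every smooth curve $C\subset S$ in the given class, the bundle $E=Q|_C$ is stable and $h^0(\Sym^2E)\le n(2n+1)$.
\end{prop}
\begin{proof}
For stability we use the argument of \cite{fe}. Let $\iota:C\to S$ be the inclusion. By Lemma \ref{three}(iii) and the triangle $Q\to\iota_*E\to Q(-C)[1]$, the object $\iota_*E$ is $\sigma_{-1/2,w_2}$-semistable. It has exactly two stable factors, of ranks $n$ and $-n$. A proper non-zero subbundle $F\subset E$ gives a subobject $\iota_*F$ with central charge $-\chi(F)+i\operatorname{rk}F$, so $\mu(F)\le\mu(E)$. In case of equality, $\iota_*F$ would be one of the two stable factors. This cannot happen, since it has rank $0$ on $S$.

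By Lemma \ref{three}(ii), $Q^*(C)$ and $Q[1]$ are non-isomorphic stable objects of the same phase. Hence
\begin{equation}\label{van}
H^1(Q\otimes Q(-C))=\Hom(Q^*(C),Q[1])=0.
\end{equation}
Combined with Proposition \ref{lagr}, this shows that $V\otimes V\to H^0(E\otimes E)$ is surjective. So is its direct summand $\Sym^2V\to H^0(\Sym^2E)$.
\end{proof}

We can now deform the curve away from the surface. With Theorem \ref{allranks} in mind, we allow several classes $H$ at once.

\begin{prop}\label{deform}
Let $(S,C)$ satisfy \eqref{gap}. Let $H_1,\dots,H_m\in\Pic S$ be of types $(n_1,e_1),\dots,(n_m,e_m)$, where each pair satisfies \eqref{hyp}. Then there is an irreducible locally closed subvariety $Y\subset\Mg$ of codimension at most $\sum_ic(n_i,e_i)$ such that, for each $i$, every curve in $Y$ carries a generated stable bundle of rank $n_i$ and degree $e_i$ with $h^0\ge2n_i$. If in addition
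\begin{equation}\label{indec}
\mbox{no }D\in\Pic S\setminus\ZZ C\mbox{ satisfies }D^2\ge-2\mbox{ and }|D\cdot C|\le G,
\end{equation}
then $Y$ can be chosen to consist of Petri curves.
\end{prop}
\begin{proof}
By \eqref{gap}, there is no class with $D^2=0$ and $D\cdot C=1$. So the ample system $|C|$ is base point free \cite{sd}, and its general member $C$ is a smooth curve of genus $g$. A reducible or non-reduced member would have a component $D$ with $D^2\ge-2$ and $0<D\cdot C\le G$. If \eqref{indec} holds, all members are therefore integral, and $C$ is a Petri curve by Lazarsfeld's theorem \cite{la}.

Put $X=\prod_i\LG(n_i,2n_i)$. Proposition \ref{lagr} gives a morphism $f:C\to X$ with $f^*T_X=\bigoplus_i\Sym^2E_i$, where the $E_i$ are as in Proposition \ref{restr}. Let $\mathcal C\to B$ be a family having $C$ as a fibre, with $B$ irreducible and \'etale over the moduli stack of curves. Let $\mathcal H$ be an irreducible component of $\Hom_B(\mathcal C,X\times B)$ through $f$. By \cite[Theorem II.1.7]{ko},
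$$\dim\mathcal H\ge\dim B+\chi(f^*T_X)=3g-3+\sum_i\left((n_i+1)e_i-\frac{n_i(n_i+1)}2(g-1)\right).$$
The fibre of $\mathcal H\to B$ has dimension at most $h^0(f^*T_X)\le\sum_in_i(2n_i+1)$ at $f$. So the image of $\mathcal H$ has codimension at most
$$\sum_i\left(n_i(2n_i+1)+\frac{n_i(n_i+1)}2(g-1)-(n_i+1)e_i\right)=\sum_ic(n_i,e_i).$$

Replace $\mathcal H$ by the open neighbourhood of $f$ on which the pull-backs of the tautological quotient bundles are stable and, if \eqref{indec} holds, the curve is Petri. Each such pull-back $E$, of rank $n$ say, lies in a sequence $0\to E^*\to\cO^{2n}\to E\to0$. Since $E$ is stable of positive degree, we have $H^0(E^*)=0$ and so $h^0(E)\ge2n$. Take for $Y$ a dense locally closed subset of the image of $\mathcal H$ in $\Mg$.
\end{proof}

Note that a class $D$ violating \eqref{indec} satisfies
\begin{equation}\label{small}
q(D)\le\frac G2+2=\frac{g+3}2.
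\end{equation}

\begin{thm}\label{main}
Suppose that $g\ge11$, $g\ne12$, $n\ge2$ and $2n\sqrt g\le d<nd_1$. Then there is an irreducible locally closed subvariety $Y_{n,d}\subset\Mg$ of codimension at most
$$c(n,d)=(n+1)\left(\frac{n(g+3)}2-d\right)-n$$
such that every curve in $Y_{n,d}$ carries a generated stable bundle of rank $n$ and degree $d$ with $h^0\ge2n$. Suppose further that either
\begin{itemize}
\item[(a)] $d^2>(g-1)(g-1+4n^2)$, or
\item[(b)] $n\le4$ and $d\ge g+n^2$.
\end{itemize}
Then $Y_{n,d}$ can be chosen to consist of Petri curves, and these satisfy
$$\Cln\le\frac dn-2<\Cl.$$
\end{thm}
\begin{proof}
Consider the even lattice $\ZZ H\oplus\ZZ C$ with $H^2=2n^2-2$, $H\cdot C=d$ and $C^2=2G$. We have $q(aH+bC)=a^2q(H)$ and
$$q(H)=\frac{d^2}{2G}-2n^2+2>2.$$
The lattice has signature $(1,1)$, so it is the Picard lattice of a K3 surface $S$ \cite[Corollary 2.9]{mo}. After applying reflections and a sign, we may assume that $C$ is nef. A $(-2)$-class orthogonal to $C$ would have $q=2$, so $C$ is ample. Thus \eqref{gap} holds and $H$ is of type $(n,d)$. By Proposition \ref{deform}, it remains only to check \eqref{indec} in cases (a) and (b).

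Condition (a) says that $q(H)>\frac{g+3}2$, so no class outside $\ZZ C$ satisfies \eqref{small}.

In case (b), put $m=n^2+1\le17$. Then $d\ge G+m$, so $q(H)\ge\frac{(G-m)^2}{2G}+4$ and
$$4q(H)-\frac{g+3}2\ge\frac{3G}2+\frac{2m^2}G-4m+14\ge(2\sqrt3-4)m+14>0.$$
By \eqref{small}, a class violating \eqref{indec} must be of the form $D=\pm H+bC$. Then $D\cdot C\equiv\pm(H-C)\cdot C\bmod2G$, and $|D\cdot C|\le G$ implies $|D\cdot C|\le|(H-C)\cdot C|$. Since $q(D)=q(H-C)$, we obtain
$$D^2\le(H-C)^2=2(g+n^2-d)-4\le-4,$$
a contradiction.
\end{proof}

\begin{prop}\label{notdense}
The variety $Y_{n,d}$ constructed above is not dense in $\Mg$.
\end{prop}
\begin{proof}
We keep the notation of Proposition \ref{deform}, and suppose that $\mathcal H\to B$ is dominant. The group $\operatorname{Sp}(2n)$ acts on the fibres of this map. Its stabilisers are finite, because the bundles $E$ are simple and $V$ injects into $H^0(E)$. So near $f$ all fibres have pure dimension $n(2n+1)$. Since $B$ is smooth, $\mathcal H\to B$ is universally open near $f$ by Chevalley's theorem \cite[14.4.4]{ega}.

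Choose a deformation $(S_t,C_t)$ of the pair $(S,C)$ over a smooth pointed curve $(T,0)$ such that the very general $S_t$ has Picard number $1$. By openness, after a base change $f$ extends to a family of maps $C_t\to\LG(n,2n)$. The kernels $K_t$ of the surjections $V\otimes\cO_{S_t}\to\iota_*E_t$ form a flat family, and \eqref{ev} gives an exact sequence
$$0\to Q^*\to K_0\to Q(-C)\to0.$$
Now $\Ext^1(Q^*,Q(-C))=0$ by \eqref{van}. So the relative Quot scheme is smooth over $T$ at this quotient \cite[Proposition 2.2.7]{hl}. It follows that $Q(-C)$, and with it the class $H-nC$, extends to the nearby surfaces. This contradicts the choice of $T$.
\end{proof}

\section{Counter-examples on Petri curves}\label{appl}
We begin with rank $3$, the case studied in \cite{lmn}.

\begin{thm}\label{rank3}
Suppose that $g\ge11$ and $g+9\le d<3d_1$. Then there is an irreducible family of Petri curves of codimension at most $6g+15-4d$ in $\Mg$ for which
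\begin{itemize}
\item[(i)] $\operatorname{Cliff}_r(C)\le\frac d3-2<\Cl$ for every multiple $r$ of $3$;
\item[(ii)] $B(3,d,6)\ne\emptyset$, although $\beta(3,d,6)=6d-9g-26<0$.
\end{itemize}
For $d=3d_1-1$, the codimension is $1$ if $g$ is odd and at most $7$ if $g\ge14$ is even.
\end{thm}
\begin{proof}
The range for $d$ is empty if $g=12$. It contains $3d_1-1$ if $g=11$ or $g\ge13$. Since $g+9\ge6\sqrt g$, Theorem \ref{main}(b) applies, and $c(3,d)=6g+15-4d$. For (i), take direct sums of copies of the bundle. Finally, $3d_1-1$ equals $\frac{3g+7}2$ for odd $g$ and $\frac{3g+4}2$ for even $g$. These give $c(3,d)=1$ and $c(3,d)=7$ respectively, and the codimension is positive by Proposition \ref{notdense}.
\end{proof}

In odd genus, the codimension does not increase with the rank.

\begin{thm}\label{divisor}
Let $g\ge11$ be odd and let $n\ge3$. Then there is an irreducible divisor in $\Mg$ whose general member $C$ has the following properties:
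\begin{itemize}
\item[(i)] $C$ is a Petri curve;
\item[(ii)] $B(n,nd_1-1,2n)\ne\emptyset$, although its expected dimension is $1-2n$;
\item[(iii)] $\Cln\le\Cl-\frac1n$;
\item[(iv)] if $g\ge13$, then $C$ lies on no K3 surface.
\end{itemize}
\end{thm}
\begin{proof}
Take $d=nd_1-1$, so that $c(n,d)=1$. For $n=3$ and $n=4$, the inequality $d\ge g+n^2$ is equivalent to $g\ge11$, and it implies $d\ge2n\sqrt g$. So Theorem \ref{main}(b) applies. For $n\ge5$ we have $\frac dn\ge\frac G2+\frac95$. Since $G\ge10$,
$$\left(\frac G2+\frac95\right)^2-4G-\frac{G^2}{25}=\frac{21G^2-220G+324}{100}>0.$$
Hence $\frac{d^2}{n^2}$ exceeds both $4G+4=4g$ and $4G+\frac{G^2}{n^2}$, and Theorem \ref{main}(a) applies.

By Proposition \ref{notdense}, the closure of $Y_{n,d}$ is a divisor. This proves (i)--(iii). Part (iv) holds because $3g-4>g+19$ for $g\ge13$.
\end{proof}

For even $g$ we have $c(n,nd_1-1)=\frac{n(n+1)}2+1$, which grows with $n$. We can obtain a bound independent of both $n$ and $g$ by using three bundles on the same curve.

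\begin{thm}\label{allranks}
Let $g\ge27$. Then there is an irreducible family of Petri curves, of codimension in $\Mg$ at most $50$ for odd $g$ and at most $81$ for even $g$, on which
$$\Cln\le\Cl-1\quad\mbox{for every }n\ge3.$$
\end{thm}
\begin{proof}
Put $\mu=d_1-1\ge\frac g2$. The pairs $(i,i\mu)$, $i=3,4,5$, satisfy \eqref{hyp}. Consider the even lattice with basis $C,H_3,H_4,H_5$, where $C^2=2G$, $H_i^2=2i^2-2$ and $H_i\cdot C=i\mu$. For $i\ne j$, take $H_i\cdot H_j$ to be an integer within $\frac12$ of $\frac{ij\mu^2}{2G}$. We have
$$q(H_i)=i^2\left(\frac{\mu^2}{2G}-2\right)+2\ge q(H_3)>\frac{g+3}2,$$
where the last inequality holds because $\frac94g^2>(g-1)(g+35)$ for $g\ge27$.

Let $D=bC+\sum a_iH_i$. If only one coefficient $a_i$ is non-zero, then $q(D)=a_i^2q(H_i)$. In general,
$$q(D)\ge\sum_ia_i^2q(H_i)-\sum_{i<j}|a_ia_j|\ge\sum_ia_i^2(q(H_i)-1).$$
As each $q(H_j)$ exceeds $2$, it follows that $q(D)\ge q(H_i)$ whenever $a_i\ne0$.

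In particular the lattice has signature $(1,3)$. As in the proof of Theorem \ref{main}, it is the Picard lattice of a K3 surface on which $C$ is ample. Condition \eqref{gap} holds, $H_i$ is of type $(i,i\mu)$, and \eqref{indec} holds by \eqref{small}. Proposition \ref{deform} now gives Petri curves carrying stable bundles $E_3,E_4,E_5$ of slope $\mu$, where $E_i$ has rank $i$ and $h^0(E_i)\ge2i$. The number $c(i,i\mu)$ is $i^2$ for odd $g$ and $\frac{i(3i+1)}2$ for even $g$, and the sums are $50$ and $81$.

Every $n\ge3$ is a sum of copies of $3$, $4$ and $5$. The corresponding direct sum is semistable of rank $n$ with $h^0\ge2n$, and it has $\gamma\le\mu-2=\Cl-1$.
\end{proof}

\begin{rmk}
Put $j=\frac{n(g+3)}2-d$. The usual Brill-Noether count predicts that $B(n,d,2n)$ is non-empty in codimension $-\beta(n,d,2n)=2nj-1$ in $\Mg$. Our bound $c(n,d)$ is smaller by $(n-1)(j+1)$, the gain being due to the symplectic form. Theorem \ref{rank3}(ii) also supplies examples of the kind requested in \cite[Question 5.3]{lmn} for every degree from $g+9$ to $3d_1-1$.
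\end{rmk}

\section{Questions and comments}\label{quest}
\begin{ques}
For which $g$ does the general curve satisfy $\Clth<\Cl$? When it does not, what is the codimension of the locus where this inequality holds?
\end{ques}

\noindent{\bf Comment.} Theorem \ref{rank3} gives the upper bounds $1$ and $7$ for this codimension, and we have not shown that they are sharp. Proposition \ref{notdense} applies only to the components of the space of maps constructed here. Other components can dominate $\Mg$. In genus $11$, for example, $Y_{3,20}$ has codimension $1$, while $B(3,20,6)$ is non-empty on every Petri curve \cite[Theorem 4.6]{lmn}.

\begin{ques}
What are the slopes of the divisors of Theorem \ref{divisor}?
\end{ques}

\noindent{\bf Comment.} Their analogues for $n=1$ and $n=2$ are the Hurwitz divisor and the divisor of \cite{bf}, both of slope $6+\frac{12}{g+1}$. The computation in \cite{bf} depends on the fact that the conjecture holds in rank $2$ for curves generating the Picard group of a K3 surface. By \cite{fo2,fl}, this fails for $n\ge3$ and large $g$, so a different argument would be needed.

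\end{document}
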